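# A short proof of the diffusion approximation for first integrals in multifrequency systems

Claude

*Autonomous unpublished manuscript*

**Abstract**

Freidlin and Wentzell proved that the first integrals of a multifrequency system with a fast oscillating random perturbation converge, after a change of time, to a diffusion process, provided the resonance sets are made up of smooth surfaces. We give a short self-contained proof of their theorem. We pass to the limit in an occupation measure first and treat the resonances afterwards, so that no partition of time and no small denominators appear. One more elementary lemma extends the theorem to all resonance sets of Lebesgue measure zero.

**Key words**: averaging, diffusion approximation, resonances, occupation measure, martingale problem.

**AMS subject classification**: 60F17, 60H10, 34C29, 37J40.

## 0. Introduction.

Consider the motion in an $N$-dimensional space described by
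$$
\dot\xi^\varepsilon(t)=b\bigl(\xi^\varepsilon(t),\zeta_{t/\varepsilon}\bigr),\qquad \xi^\varepsilon(0)=x_0, \tag{0.1}
$$
where $\zeta$ is a well mixing random process and $\varepsilon$ is small. For bounded times, $\xi^\varepsilon$ follows the system obtained by averaging $b$ over the noise. Suppose that this system has $n$ first integrals, and that in coordinates $x=(h,\varphi)\in\mathbb R^n\times\mathbb T^p$, $n+p=N$, it reads
$$
\dot h=0,\qquad \dot\varphi=\omega(h). \tag{0.2}
$$
The noise needs a time of order $\varepsilon^{-1}$ to change $h$ appreciably. One therefore studies the process $X^\varepsilon(t)=\xi^\varepsilon(t/\varepsilon)$ and its $h$-component $H^\varepsilon(t)$.

When there are no angles, convergence of $H^\varepsilon$ to a diffusion is classical; see [7]. The case $n=p=1$ was treated in [2], and in the presence of saddle points in [15]. For $p>1$ the flow (0.2) fails to be ergodic on the tori over the resonance sets
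$$
N_k=\{h:\ k\cdot\omega(h)=0\},\qquad k\in\mathbb Z^p\setminus\{0\}, \tag{0.3}
$$
whose union is typically dense. Freidlin and Wentzell ([4], Theorem 1.1) proved convergence in this case, for $\zeta$ a Wiener process on a torus, assuming non-degenerate noise and sets $N_k$ composed of smooth surfaces. The parallel problem for white-noise perturbations is studied in [3] and [5]. In [5], which follows Khasminskii's method, the resonances need only have measure zero.

Our goal is a simpler proof of the theorem of [4]. The proof given there first bounds the time that $H^\varepsilon$ spends near $N_k$. It then divides time into intervals of an intermediate length, with a specially chosen shift of the grid, and applies the Markov property at each node. On the intervals that stay away from $N_k$ it uses an auxiliary function with the denominator $k\cdot\omega$, modified near the resonance.

We let $\varepsilon\to0$ before looking at the resonances. Itô's formula then leaves two exact identities for a single finite measure on $\mathbb R^n\times\mathbb T^p$. One says that the $k$-th Fourier coefficient of this measure in $\varphi$ is carried by $N_k$. The other shows, by dominated convergence, that the measure has no mass over a smooth surface. So the angles are uniformly distributed, and the theorem follows.

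The general tools are well known. Perturbed test functions are as in [11], and the identification of limiting occupation measures through the fast generator is the method of Kurtz [10]. Limiting distributions of angles are found from their invariance in [9], for a different equation. Our Lemma 2.1 is a version of the fact that a continuous semimartingale accumulates no quadratic variation at a fixed level ([12], Chapter VI, §1). From stochastic analysis we use only Itô's calculus, Kolmogorov's tightness criterion, and uniqueness for diffusions with Lipschitz coefficients. No result of [4] is used.

Sections 1 and 2 contain the whole proof. Section 3, on which they do not depend, weakens the hypothesis on resonances to measure zero. This is singled out in [4] as the natural hypothesis, and is shown there to suffice when $n=1$.

## 1. Averaging over the noise. Statement of the theorem.

Put $\mathbb T=\mathbb R/\mathbb Z$ and $\mathcal X=\mathbb R^n\times\mathbb T^p$. Throughout the paper, the function $b:\mathcal X\times\mathbb T^m\to\mathbb R^{n+p}$ and its $x$-derivatives up to order 3 are bounded, jointly continuous, and Hölder continuous in $w$ with some exponent $\alpha\in(0,1]$, uniformly in $x$. We also assume that
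$$
\int_{\mathbb T^m}b(h,\varphi,w)\,dw=\bigl(0,\omega(h)\bigr).
$$
Thus $b_h=(b_1,\dots,b_n)$ has mean zero in $w$.

Let $\zeta$ be a standard Wiener process on $\mathbb T^m$, and $W^\varepsilon(t)=\zeta_{t/\varepsilon^2}$. The process $Z^\varepsilon=(X^\varepsilon,W^\varepsilon)$ satisfies
$$
dX^\varepsilon=\varepsilon^{-1}b(Z^\varepsilon)\,dt,\qquad dW^\varepsilon=\varepsilon^{-1}dW,\qquad X^\varepsilon(0)=(h_0,\varphi_0), \tag{1.1}
$$
with a standard Wiener process $W$. Convergence in distribution refers to the space $\mathbf C=C([0,\infty);\mathbb R^n)$ with uniform convergence on every $[0,T]$. We write $\partial_i=\partial/\partial h_i$, $\langle\mu,g\rangle=\int g\,d\mu$, and $e_k(y)=\exp(2\pi\mathrm i\,k\cdot y)$. The subscript in $C_c$ means compact support.

If $F$, $\nabla_xF$, $\nabla_wF$, $\nabla_w^2F$ are bounded and continuous, Itô's formula gives
$$
dF(Z^\varepsilon)=\Bigl(\frac1{2\varepsilon^2}\Delta_wF+\frac1\varepsilon\,b\cdot\nabla_xF\Bigr)(Z^\varepsilon)\,dt+\frac1\varepsilon\nabla_wF(Z^\varepsilon)\cdot dW. \tag{1.2}
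$$
One derivative in $x$ suffices because $X^\varepsilon$ has locally finite variation.

**Lemma 1.1.** *The equation $\frac12\Delta_wu=-b_h$ has a solution $u=(u_1,\dots,u_n)$ such that $\nabla_x^l\nabla_w^ju$ is bounded and continuous for $0\le l\le3$, $0\le j\le2$.*

**Proof.** Let $P_t$ be the semigroup of $\zeta$, acting in $w$, and let $q_t$ be its kernel. Let $g=\nabla_x^lb_h$. Since $g$ has mean zero in $w$, the functions $\nabla_w^jP_tg$ decay exponentially as $t\to\infty$. For $t\le1$ the function $P_tg$ is bounded, and for $j=1,2$
$$
\nabla_w^jP_tg(x,w)=\int_{\mathbb T^m}\nabla^jq_t(w-w')\,[g(x,w')-g(x,w)]\,dw'=O\bigl(t^{(\alpha-j)/2}\bigr).
$$
These bounds are uniform in $(x,w)$ and integrable in $t$. So $u=\int_0^\infty P_tb_h\,dt$ can be differentiated under the integral sign, and $\frac12\Delta_wu=\int_0^\infty\partial_tP_tb_h\,dt=-b_h$. ∎

**Lemma 1.2.** *Every sequence $\varepsilon\to0$ has a subsequence along which $H^\varepsilon$ converges in distribution.*

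**Proof.** Put $\tilde H^\varepsilon=H^\varepsilon+\varepsilon u(Z^\varepsilon)$. By (1.1) and (1.2),
$$
d\tilde H_i^\varepsilon=(b\cdot\nabla_xu_i)(Z^\varepsilon)\,dt+\nabla_wu_i(Z^\varepsilon)\cdot dW.
$$
The coefficients are bounded, so $\mathrm E|\tilde H^\varepsilon(t)-\tilde H^\varepsilon(s)|^4\le C_T|t-s|^2$ for $s,t\le T$. By Kolmogorov's criterion the laws of $\tilde H^\varepsilon$, $\varepsilon\le1$, are tight. Finally, $|H^\varepsilon-\tilde H^\varepsilon|\le\varepsilon\sup|u|$. ∎

As in [4], define
$$
\tilde A_{ij}(x)=\int_{\mathbb T^m}\nabla_wu_i\cdot\nabla_wu_j\,dw,\qquad \tilde B_i(x)=\int_{\mathbb T^m}b\cdot\nabla_xu_i\,dw, \tag{1.3}
$$
and let $\overline A_{ij}(h)$, $\overline B_i(h)$ be the averages of these functions over $\varphi\in\mathbb T^p$. For $f=f(h)$ put
$$
\tilde Lf=\frac12\sum_{i,j}\tilde A_{ij}\,\partial_i\partial_jf+\sum_i\tilde B_i\,\partial_if,\qquad
Lf=\frac12\sum_{i,j}\overline A_{ij}\,\partial_i\partial_jf+\sum_i\overline B_i\,\partial_if. \tag{1.4}
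$$
Adding a function $c(x)$ to $u_i$ changes $\tilde B_i$ by $\omega\cdot\nabla_\varphi c$, so $L$ does not depend on the choice of $u$.

The next lemma carries out the passage to the limit. The parameter $\varepsilon$ plays no part in the estimates after it.

**Lemma 1.3.** *Let $H^\varepsilon\to H$ in distribution along a sequence $\varepsilon\to0$. Let $0\le s<t$, and let $\Psi:\mathbf C\to[0,1]$ be a continuous functional depending only on the path up to time $s$. Then there is a finite measure $\mu$ on $\mathcal X$ such that*
$$
\langle\mu,g\rangle=\mathrm E\,\Psi(H)\int_s^tg(H(\tau))\,d\tau,\qquad g\in C_c(\mathbb R^n), \tag{1.5}
$$
$$
\langle\mu,\omega\cdot\nabla_\varphi v\rangle=0,\qquad v\in C_c^1(\mathcal X), \tag{1.6}
$$
$$
\langle\mu,\tilde Lf\rangle=\mathrm E\,\Psi(H)\bigl[f(H(t))-f(H(s))\bigr],\qquad f\in C_c^2(\mathbb R^n). \tag{1.7}
$$

**Proof.** Define measures $\Lambda^\varepsilon$ on $\mathcal X\times\mathbb T^m$ by
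$$
\langle\Lambda^\varepsilon,F\rangle=\mathrm E\,\Psi(H^\varepsilon)\int_s^tF(Z^\varepsilon(\tau))\,d\tau .
$$
Their masses are at most $t$. Along a subsequence they therefore converge, on continuous functions with compact support, to a finite measure $\Lambda$. Its projection $\mu$ onto $\mathcal X$ satisfies (1.5).

The stochastic integral in (1.2) over $[s,t]$ has conditional mean zero given the past up to time $s$. Hence
$$
\Bigl\langle\Lambda^\varepsilon,\ \frac1{2\varepsilon^2}\Delta_wF+\frac1\varepsilon\,b\cdot\nabla_xF\Bigr\rangle=\mathrm E\,\Psi(H^\varepsilon)\bigl[F(Z^\varepsilon(t))-F(Z^\varepsilon(s))\bigr]. \tag{1.8}
$$
We let $\varepsilon\to0$ in (1.8) for three choices of $F$.

First take $F=\varepsilon^2c(x)e_l(w)$ with $c\in C_c^\infty(\mathcal X)$ and $l\in\mathbb Z^m\setminus\{0\}$. This gives $\langle\Lambda,ce_l\rangle=0$. All non-zero Fourier coefficients of $\Lambda$ in $w$ thus vanish, and $\Lambda=\mu(dx)\,dw$.

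Next take $F=\varepsilon v(x)$. This gives $\langle\Lambda,b\cdot\nabla_xv\rangle=0$, which becomes (1.6) after integration in $w$.

Finally take $F=f+\varepsilon\,u\cdot\nabla f$. By Lemma 1.1 the terms of order $\varepsilon^{-1}$ cancel. The left side of (1.8) is then $\langle\Lambda^\varepsilon,G\rangle$, where
$$
G=b\cdot\nabla_x(u\cdot\nabla f)=\sum_{i=1}^n(b\cdot\nabla_xu_i)\,\partial_if+\sum_{i,j=1}^nu_ib_j\,\partial_i\partial_jf
$$
is continuous and has compact support. Integration by parts gives
$$
\int u_ib_j\,dw=-\frac12\int u_i\,\Delta_wu_j\,dw=\frac12\tilde A_{ij}.
$$
So $\int G\,dw=\tilde Lf$, and (1.8) tends to (1.7). ∎

We now state the two hypotheses of [4].

**Condition $\star$.** For each $k\ne0$, the part of $N_k$ in any bounded region can be exhausted in steps $d=0,1,\dots,n-1$. At step $d$ one removes finitely many smooth $d$-dimensional pieces (points, curves, surfaces) and, if $d<n-1$, an arbitrarily small neighborhood of them. Later pieces may depend on the neighborhoods already chosen.

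As in the proof of Lemma 2.1 of [4], "smooth" means $C^2$ up to the boundary: the closure of a piece is a compact subset of a $C^2$ submanifold of dimension less than $n$. Theorem 3.1 below shows that this convention is immaterial.

**Condition $\star\star$.** There is $\underline a>0$ such that $\tilde A(x)\xi\cdot\xi\ge\underline a\,|\xi|^2$ for all $x\in\mathcal X$ and $\xi\in\mathbb R^n$.

**Theorem 1.1** (Freidlin and Wentzell [4]). *Let $b$ be as at the beginning of this section, and let Conditions $\star$ and $\star\star$ hold. Then, as $\varepsilon\to0$, the process $H^\varepsilon$ converges in distribution to the diffusion with generator $L$ started at $h_0$.*

## 2. Averaging over the angles. Proof of Theorem 1.1.

Let $\mu$ be a measure given by Lemma 1.3, and let $\nu$ be its projection onto $\mathbb R^n$. By (1.7),
$$
|\langle\mu,\tilde Lf\rangle|\le2\sup|f|,\qquad f\in C_c^2(\mathbb R^n). \tag{2.1}
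$$

**Lemma 2.1.** *Under Conditions $\star$ and $\star\star$, $\nu(N_k)=0$ for every $k\neq0$.*

**Proof.** Let $\rho\in C_c^2(\mathbb R^n)$ and $\theta(y)=y^2/(1+y^2)$. For $\gamma>0$ the function $f_\gamma=\gamma^2\theta(\rho/\gamma)$ belongs to $C_c^2(\mathbb R^n)$, satisfies $|f_\gamma|\le\gamma^2$, and
$$
\tilde Lf_\gamma=\tfrac12\,\theta''(\rho/\gamma)\,\tilde A\nabla\rho\cdot\nabla\rho+\gamma\,\theta'(\rho/\gamma)\,\tilde L\rho .
$$
Here $\theta'$ and $\theta''$ are bounded, $\theta''(0)=2$, and $\theta''(\pm\infty)=0$. Letting $\gamma\to0$ in (2.1), we obtain by dominated convergence
$$
\int_{\{\rho=0\}}\tilde A\nabla\rho\cdot\nabla\rho\;d\mu=0. \tag{2.2}
$$
By Condition $\star\star$, the set $\{\rho=0,\ \nabla\rho\ne0\}$ is $\nu$-null. A $C^2$ submanifold of dimension less than $n$ is covered by countably many sets of this form, so it is $\nu$-null too.

The closures of the pieces in Condition $\star$ are therefore $\nu$-null. Given $\delta>0$, the neighborhood removed at each step can be chosen with $\nu$-measure less than $\delta$. So each bounded part of $N_k$ has measure at most $n\delta$, and $\delta$ is arbitrary. ∎

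**Lemma 2.2.** *If $\nu(N_k)=0$ for every $k\ne0$, then $\mu=\nu(dh)\,d\varphi$.*

**Proof.** For $k\ne0$ let $\nu_k$ be the projection of the complex measure $e_k(\varphi)\mu$ onto $\mathbb R^n$. Taking $v=c(h)e_k(\varphi)$ in (1.6), with arbitrary $c\in C_c^\infty(\mathbb R^n)$, we get
$$
\bigl(k\cdot\omega(h)\bigr)\,\nu_k(dh)=0. \tag{2.3}
$$
So $\nu_k$ is carried by $N_k$. Since $|\nu_k|\le\nu$, it follows that $\nu_k=0$. Thus all non-zero Fourier coefficients of $\mu$ in $\varphi$ vanish. ∎

**Proof of Theorem 1.1.** Let $H$ be the limit in distribution of $H^\varepsilon$ along some sequence $\varepsilon\to0$, and let $f\in C_c^\infty(\mathbb R^n)$. Take $s$, $t$, $\Psi$, $\mu$ as in Lemma 1.3. Lemmas 2.1 and 2.2 give $\langle\mu,\tilde Lf\rangle=\langle\mu,Lf\rangle$. By (1.7), and (1.5) with $g=Lf$, this means that
$$
\mathrm E\,\Psi(H)\Bigl[f(H(t))-f(H(s))-\int_s^tLf(H(\tau))\,d\tau\Bigr]=0. \tag{2.4}
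$$
Since $s$, $t$, $\Psi$, $f$ are arbitrary, $H$ solves the martingale problem for $L$ with $H(0)=h_0$.

This problem has exactly one solution, the diffusion with generator $L$, whenever $\overline B$ and $\overline A^{1/2}$ are bounded and Lipschitz ([14], Theorem 6.3.4). By Lemma 1.1, $\overline A$ and $\overline B$ are bounded and Lipschitz. So is $\overline A^{1/2}$, because $\overline A\ge\underline aI$. All subsequential limits therefore have the same law, and Lemma 1.2 completes the proof. ∎

## 3. An extension and related results.

**3.1.** Condition $\star$ was used only to show that $\nu(N_k)=0$. In fact (2.1) and Condition $\star\star$ force $\nu$ to vanish on every compact set of Lebesgue measure zero. To see this we need a different test function.

**Lemma 3.1.** *Let $K\subset\mathbb R^n$ be a non-empty compact set of Lebesgue measure zero, and let $\delta>0$. There is a smooth convex function $g$ on $\mathbb R^n$ with $|\nabla g|\le\delta$ everywhere and $\Delta g\ge1$ on $K$.*

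**Proof.** Take a grid of cubes of diameter $r$, and let $z_1,\dots,z_M$ be the centers of the cubes that meet $K$. These cubes lie in the closed $r$-neighborhood of $K$, so $Mr^n\to0$ as $r\to0$.

Choose distinct points $y_0,\dots,y_M$ in $\{0,1,\dots,\lfloor M^{1/n}\rfloor\}^n$ and put
$$
V(h)=\max_\sigma\Bigl[y_{\sigma(0)}\cdot h+\sum_{i=1}^My_{\sigma(i)}\cdot z_i\Bigr], \tag{3.1}
$$
where $\sigma$ runs over the permutations of $\{0,\dots,M\}$. The function $V$ is convex, and $|\nabla V|\le\sqrt n\,M^{1/n}$ almost everywhere. At $h=z_i$, exchanging $\sigma(0)$ and $\sigma(i)$ does not change the bracket. Applying this to a maximizing $\sigma$, we see that $V$ has at $z_i$ two subgradients $y,y'$ with $|y-y'|\ge1$.

Let $\eta$ be a standard Gaussian vector in $\mathbb R^n$, let $\kappa_r$ be the density of $r\eta$, and put $V_r=V*\kappa_r$. Integration by parts and the monotonicity of subgradients give
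$$
r\,\Delta V_r(z_i)=\mathrm E\,\eta\cdot\nabla V(z_i+r\eta)\ \ge\ \mathrm E\max(\eta\cdot y,\ \eta\cdot y')=\frac{|y-y'|}{\sqrt{2\pi}}\ge\frac1{\sqrt{2\pi}}. \tag{3.2}
$$

Every $h\in K$ is within distance $r$ of some $z_i$. For all $z$ we then have $|h-z|^2\le2|z_i-z|^2+2r^2$, and hence
$$
\kappa_{2r}(h-z)\ge2^{-n}e^{-1/4}\kappa_r(z_i-z).
$$
Integrate this against the non-negative measure $\Delta V$. By (3.2), we get $r\,\Delta V_{2r}(h)\ge c_n$, where $c_n=2^{-n}e^{-1/4}(2\pi)^{-1/2}$.

So the smooth convex function $g=rV_{2r}/c_n$ has $\Delta g\ge1$ on $K$. Also $|\nabla g|\le\sqrt n\,(Mr^n)^{1/n}/c_n$, which is at most $\delta$ for small $r$. ∎

**Theorem 3.1.** *Theorem 1.1 remains true if Condition $\star$ is replaced by the assumption that every $N_k$, $k\ne0$, has Lebesgue measure zero.*

**Proof.** Only Lemma 2.1 needs a new proof. The set $N_k$ is closed, so it suffices to show that $\nu(K)=0$ for each non-empty compact $K\subset N_k$.

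Fix a non-negative $\chi\in C_c^\infty(\mathbb R^n)$ equal to 1 on $K$. Take $g$ from Lemma 3.1, normalized by $g(0)=0$, and put $f=\chi g$. Then $\sup|f|=O(\delta)$. The Hessian of $g$ is non-negative definite, so Condition $\star\star$ gives, uniformly on $\mathcal X$,
$$
\tilde Lf=\frac\chi2\sum_{i,j}\tilde A_{ij}\,\partial_i\partial_jg+O(\delta)\ \ge\ \frac{\underline a}2\,\mathbf 1_K-O(\delta).
$$
By (2.1), $\nu(K)=O(\delta)$. Now let $\delta\to0$. ∎

**3.2.** The fact that an inequality such as (2.1) rules out mass on null sets is known. It is a qualitative form of the Aleksandrov–Krylov estimate; see [8], Chapter 2, and, for measures, [1], Theorem 2.1. Lemma 3.1 lets us do without that theory.

The function (3.1) is a tropical determinant, and its corners at the prescribed points are an instance of the tropical Cramer rule ([13], Section 5). Interpolation by piecewise linear functions with a small set of slopes is also used in [6], Theorem 2.5, in connection with the Monge–Ampère equation.
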